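\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
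\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\at}{\mathrm{at}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\newcommand{\defi}[1]{{\bf\textsf{#1}}}

\title{Cohomology of Moduli of Bundles on Supercurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the moduli stack of $G$-bundles on a compact supercurve of dimension $1|1$ with arbitrary odd moduli, for a simple, simply connected group $G$. We determine the cohomology ring of its structure sheaf by showing that the algebra of derived global sections is free on explicit characteristic classes, and we compute its Picard group. For a super Riemann surface with any spin structure, we construct a theta line bundle, show that its nonzero powers have no higher cohomology, and prove a Verlinde formula for their sections. Finally, we show that the stack determines the supercurve among all deformations of its closed fiber.
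\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Line bundles of degree zero on a compact Riemann surface form a complex torus, whose cohomology and theta functions are classical. For supercurves this picture breaks down: the Jacobian need not be a supermanifold \cite{BR}, and a supertorus can have non-constant global functions. With Jacobians in mind, Bhatia, Ganguly, Jiang, Rabin and Sam \cite{BGJRS} computed the coherent cohomology and the Picard groups of supertori with independent odd periods.

The Jacobian is the abelian case of the moduli problem for principal bundles. Our goal is to answer the same questions for the non-abelian moduli stacks, on every compact supercurve of dimension $1|1$, and then to determine the non-abelian theta functions of a super Riemann surface.

To fix notation, let $\Lambda$ be a finitely generated Grassmann algebra over $\C$, with maximal ideal $\fm$. A \defi{supercurve} is a smooth, proper, connected superscheme $X$ over $\Lambda$ of relative dimension $1|1$. Its closed fiber $X_0$ has structure sheaf $\cO_C\oplus\Pi N$, where $N$ is a line bundle on an ordinary curve $C$ and $\Pi$ reverses parity. We write $g$ for the genus of $C$ and $K$ for its canonical bundle. Let $G$ be a simple, simply connected complex algebraic group with Lie algebra $\fg$ and dual Coxeter number $h$. Let $P_1,\dots,P_r$ be free generators of $(\Sym\fg^*)^G$, homogeneous of degrees $2=d_1<d_2\le\dots\le d_r$. We study the superstack
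\[
\cB=\Bun_G(X).
\]

Its cohomology is governed by closed differential forms on $X$, which exist in every degree because $\dd\theta$ is not nilpotent. Let $\cZ^d$ be the sheaf of closed $d$-forms on $X$ over $\Lambda$, and put $\bH_d=\RG(X,\cZ^d)$. This is a two-term complex of finite free $\Lambda$-modules, and the odd moduli of $X$ enter through its differential.

\begin{theorem}\label{thm:coh}
The characteristic classes of the universal bundle induce a quasi-isomorphism of commutative differential graded algebras
\[
\Sym_\Lambda\Big(\bigoplus_{i=1}^r\bH_{d_i}^\vee[-d_i]\Big)\longrightarrow\RG(\cB,\cO_\cB).
\]
In particular, $\rH^0(\cB,\cO_\cB)=\Lambda$. If $\Lambda=\C$, then $\rH^\bullet(\cB,\cO_\cB)$ is freely generated by the spaces
\[
\rH^a(C,N^{d_i})^*\quad\text{and}\quad\rH^a(C,K\otimes N^{d_i-1})^*\qquad(1\le i\le r,\ a=0,1),
\]
placed in degree $d_i-a$, with parities $d_i$ and $d_i-1$ respectively.
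\end{theorem}

We prove this in Section~\ref{sec:coh}. After reducing to the closed fiber, we write both sides as global sections of complexes on the symmetric powers of $C$. The local cohomology of these complexes is Lie algebra cohomology, which is given by the strong Macdonald theorem of Fishel, Grojnowski and Teleman. For a super Riemann surface with independent odd moduli, the answer is a free algebra tensored with a finite-dimensional one. The latter is, as a vector space, the cohomology of the supertorus of dimension $1|2g-2$ (Example~\ref{ex:generic}).

Next, let $\Pic(\cB)$ be the group of line bundles of rank $1|0$. The bosonic reduction of $\cB$ is $\fM=\Bun_G(C)$, whose Picard group is infinite cyclic with a positive generator $\cL$. A line bundle on $\cB$ has \defi{level} $k$ if it restricts to $\cL^k$. The de Rham cohomology of $X$ over $\Lambda$ in degree two is $\Lambda$, so every closed $2$-form has an integral.

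\begin{theorem}\label{thm:pic}
There is an exact sequence
\[
0\to\Hom_\Lambda(\rH^1(X,\cZ^2),\Lambda)_\ev\to\Pic(\cB)\xrightarrow{\ \mathrm{level}\ }\Z\to\Hom_\Lambda(\rH^0(X,\cZ^2),\Lambda),
\]
where the last map sends $1$ to $\int_X$. Thus line bundles of nonzero level exist if and only if every global closed $2$-form on $X$ has integral zero.
\end{theorem}

A superconformal structure forces these integrals to vanish, and it singles out one line bundle of level one. For $\ell\ge0$, let $v_g(\ell)=\dim\rH^0(\fM,\cL^\ell)$ be the classical Verlinde number.

\begin{theorem}[Verlinde formula]\label{thm:verlinde}
Let $X$ be a super Riemann surface. There is a canonical line bundle $\Theta$ of level one on $\cB$ such that, for every integer $k\ne0$:
\begin{itemize}
\item[(i)] $\rH^i(\cB,\Theta^k)=0$ for all $i>0$.
\item[(ii)] If $k<h$, then $\rH^0(\cB,\Theta^k)=0$.
\item[(iii)] If $k\ge h$, then $\rH^0(\cB,\Theta^k)$ is a free $\Lambda$-module on $v_g(k-h)$ generators, all of parity $\dim G\cdot\dim\rH^0(C,N)$.
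\end{itemize}
\end{theorem}

There is no condition on the spin structure. For example, if $G=\mathrm{SL}_2$ and $k\ge2$, then the rank is
\[
\Big(\frac k2\Big)^{g-1}\sum_{j=1}^{k-1}\Big(\sin\frac{j\pi}{k}\Big)^{2-2g},
\]
and the generators have the parity of the spin structure. Theorems~\ref{thm:coh} and \ref{thm:verlinde} together give the cohomology of every power of $\Theta$.

Finally, consider a super Riemann surface with $\rH^0(C,N)=0$. Its Jacobian has dimension $g|0$ and an even period matrix, so it does not see the odd moduli to first order. The non-abelian stack sees all of them.

\begin{theorem}[Torelli theorem for deformations]\label{thm:torelli}
Let $X$ and $X'$ be supercurves over $\Lambda$ with the same closed fiber. Every isomorphism $\Bun_G(X)\to\Bun_G(X')$ over $\Lambda$ that reduces to the identity modulo $\fm$ is induced by an isomorphism of supercurves $X\to X'$.
\end{theorem}

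\noindent{\bf Related work.}
The cohomology of supertori was computed in \cite{KRR} in even dimension one and in \cite{BGJRS} in general. For ordinary curves, the Verlinde formula for $\rH^0(\fM,\cL^\ell)$ is established in \cite{BL,Fal,KNR}, and the vanishing of higher cohomology is due to Teleman \cite{Tel}. We use these results, as well as Teleman's method of level structures. The Lie algebra cohomology that we need is computed in \cite{FGT}. That paper also constructs generators from Atiyah classes and applies them to the Hodge cohomology of loop group flag varieties. In our setting, Hodge cohomology is the case $\Lambda=\C$, $N=\cO_C$. An even analogue, for the cotangent stack of $\fM$, is treated in \cite{FT}. Direct images to powers of the curve are used in \cite{TW}.

Conformal blocks of supersymmetric vertex algebras on supercurves are defined in \cite{Hel}. The shift $k\mapsto k-h$ in Theorem~\ref{thm:verlinde} is the one predicted by the decoupling of free fermions from the affine superalgebra \cite{KT}. Our treatment of line bundles on nilpotent thickenings follows an idea of Bloch \cite{Blo}, and the proof of Theorem~\ref{thm:torelli} follows the strategy of Narasimhan and Ramanan \cite{NR} for ordinary curves.

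\section{Background}

\subsection{Conventions}

All spaces are algebraic, and local statements about superschemes refer to the \'etale topology. For superstacks, see \cite{BH}. Complexes carry a degree and a parity, and interchanging $a$ and $b$ introduces the sign $(-1)^{\deg a\deg b+|a||b|}$. Symmetric algebras are formed with this rule. Duals of complete modules are continuous duals.

A complex of free $\Lambda$-modules that is acyclic modulo $\fm$ is acyclic, because the $\fm$-adic filtration is finite. By splitting off contractible summands, one also sees that a bounded below complex of free modules is homotopy equivalent to one whose differential vanishes modulo $\fm$. We refer to both facts as Nakayama's lemma.

A smooth superscheme over $\C$ is locally a product $U\times\mathbb{A}^{0|n}$ with $U$ an ordinary smooth scheme. Contraction with the Euler field of $\mathbb{A}^{0|n}$ shows that the part of the de Rham complex of positive weight in the odd coordinates is contractible. Hence restriction to the bosonic reduction is a quasi-isomorphism of de Rham complexes. This is the Poincar\'e lemma.

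\subsection{Closed forms on supercurves}

Write $\Omega^\bullet=\Omega^\bullet_{X/\Lambda}$.

\begin{lemma}\label{lem:closed}
Let $d\ge1$. The inclusion $\cZ^d[-d]\to\Omega^{\ge d}$ is a quasi-isomorphism, and remains one after any base change. On $X_0$, setting the odd coordinate to zero in the coefficients gives an isomorphism
\begin{equation}\label{eq:closed}
\cZ^d\longrightarrow\Omega^d\otimes\cO_C=\Pi^dN^d\oplus\Pi^{d-1}(K\otimes N^{d-1}).
\end{equation}
The complex $\bH_d$ is represented by finite free $\Lambda$-modules in degrees $0$ and $1$.
\end{lemma}

\begin{proof}
Locally $X\cong U\times\mathbb{A}^{0|1}\times\Spec\Lambda$ for an ordinary curve $U$. By the Euler homotopy, $\Omega^\bullet$ is locally split exact in degrees at least two. This proves the first claim, and shows that $\cZ^d$ is flat over $\Lambda$ and commutes with base change. In coordinates $z|\theta$, a closed $d$-form on $X_0$ can be written uniquely as
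\[
\dd\big(f_1(z)\,\theta\,\dd\theta^{d-1}\big)+f_2(z)\,\dd z\,\dd\theta^{d-1},
\]
which gives \eqref{eq:closed}. For the last claim, apply Nakayama's lemma to the \v Cech complex of a cover by two affine open sets.
\end{proof}

A \defi{super Riemann surface} is a supercurve with a distribution $\cD$ of rank $0|1$ whose annihilator $\cD^\perp\subset\Omega^1$ is generated, in suitable local coordinates, by $\alpha=\dd z+\theta\,\dd\theta$. This structure identifies $N^2$ with $K$.

\begin{lemma}\label{lem:contact}
On a super Riemann surface, $\dd\colon\cD^\perp\to\cZ^2$ is an isomorphism. Let $s$ be its inverse. On $X_0$, the pullback of $s(\beta)$ to $C$ is, up to sign, the component of $\beta$ in $N^2=K$ under \eqref{eq:closed}.
\end{lemma}

\begin{proof}
Modulo $\alpha$ we have $\dd(f\alpha\,\dd\theta^j)\equiv\pm f\,\dd\theta^{j+2}$. The case $j=0$ shows that every $2$-form is uniquely of the form $\dd(f\alpha)+f'\alpha\,\dd\theta$. The case $j=1$ shows that $f'=0$ if the form is closed. Finally, $f\alpha$ pulls back to $f(z,0)\,\dd z$.
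\end{proof}

\subsection{Bundles on ordinary curves}

Let $\fa$ be the adjoint bundle of the universal bundle on $C\times\fM$, and let $p$ be the projection to $\fM$. We use the following facts.

\begin{theorem}\label{thm:classical}
The stack $\fM$ is smooth and connected, and the following hold.
\begin{enumerate}
\item It has quasi-compact open substacks with complement of arbitrarily large codimension \cite{AB}.
\item $\Pic(\fM)=\Z\cL$, and $\det\rR p_*(\fa\otimes N)\cong\cL^{-2h}$ \cite{LS}.
\item $\rH^1_\dR(\fM)=0$. The space $\rH^2_\dR(\fM)$ is a line. It is spanned by $c_1(\cL)$, and also by the integral over $C$ of the characteristic class attached to $P_1$ \cite{AB}.
\item $\rH^0(\fM,\cO)=\C$, and $\rH^i(\fM,\cL^\ell)=0$ for $i>0$ and $\ell\ge0$ \cite{Tel}. For $\ell<0$, all cohomology of $\cL^\ell$ vanishes \cite[end of \S1]{TW}.
\end{enumerate}
\end{theorem}

We put $Q=P_1$, scaled so that the two generators in (3) agree.

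Part (1) has the following consequence. Consider a complex on $\fM$ which is locally represented by flat quasi-coherent sheaves in nonnegative degrees. Its local cohomology along a closed substack of codimension $c$ vanishes in degrees less than $c$. Hence its $\rH^i$ can be computed on a quasi-compact open substack that depends only on $i$. For such complexes, cohomology over $\fM$ therefore commutes with direct sums, filtered colimits and flat base change. We use this below without further comment.

\begin{theorem}[{\cite[Theorem B]{FGT}}]\label{thm:fgt}
Regard $P_i$ as a symmetric multilinear form. The algebra $\rH^\bullet(G[[z]],\Sym\fg[[z]]^*)$ is freely generated by the Taylor coefficients of
\[
P_i(\psi,\dots,\psi)\in\C[[z]]\qquad\text{and}\qquad P_i(\dd\gamma,\psi,\dots,\psi)\in\C[[z]]\,\dd z,
\]
for $1\le i\le r$. Here $\psi\in\fg[[z]]$ is the polynomial variable. The first classes have cohomological degree $0$, and the second are Lie algebra $1$-cocycles with argument $\gamma\in\fg[[z]]$.
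\end{theorem}

In \cite{FGT} this is stated for the restricted cohomology of the pair $(\fg[z],\fg)$. That cohomology agrees with the rational cohomology of $G[[z]]$, since the kernel of $G[[z]]\to G$ is pro-unipotent.

\subsection{Bundles on supercurves}\label{ss:stack}

Put $\cB_0=\Bun_G(X_0)$, and let $\rho\colon\cB_0\to\fM$ be restriction to $C$. The ideal of $C$ in $X_0$ has square zero, and $X_0$ retracts to $C$. So a family of bundles on $X_0$ is the same as a family $E$ of bundles on $C$ together with a torsor under the even part of $\fa_E\otimes\Pi N$. If $\rR p_*(\fa\otimes N)$ is represented on a chart of $\fM$ by a map of vector bundles $A\to B$, then over that chart
\begin{equation}\label{eq:linear}
\cB_0=[\Pi B/\Pi A].
\end{equation}
The universal torsor has a class $\psi\in\rH^1(C\times\cB_0,\fa\otimes\Pi N)$. Put
\[
\cF=\Pi(\fa^*\otimes K\otimes N^{-1}).
\]
By Serre duality, $\psi$ is a map $\rR p_*\cF\to\rR\rho_*\cO$. It extends to an isomorphism of algebras
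\begin{equation}\label{eq:sym}
\Sym(\rR p_*\cF)\cong\rR\rho_*\cO_{\cB_0}.
\end{equation}
Indeed, on the chart \eqref{eq:linear} both sides are the Chevalley--Eilenberg complex, whose term of degree $j$ is $\Sym^jA^*\otimes\bigwedge B^*$. In the same way, the direct image under $\rho$ of any flat sheaf is locally a complex of flat sheaves in nonnegative degrees.

It follows that $\cB$ is a smooth algebraic superstack over $\Lambda$. Its diagonal is affine, as in the even case, because $X$ is proper and flat. Given a smooth affine chart $U_0\to\cB_0$, the bundle on $X_0\times U_0$ extends to $X\times U_0$, since the obstructions lie in a second coherent cohomology group of a curve. The resulting map $U_0\times\Spec\Lambda\to\cB$ is smooth, because its Kodaira--Spencer map is surjective modulo $\fm$.

We compute all cohomology on $\cB$, including de Rham cohomology, on the \v Cech nerve of a union of such charts. The derived sections of a line bundle then form a complex of free $\Lambda$-modules, whose reduction modulo $\fm$ computes the derived sections over $\cB_0$. The Thom--Sullivan construction gives a commutative model of $\RG(\cB,\cO)$ with the same property.

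\section{Cohomology of the moduli stack}\label{sec:coh}

\subsection{Characteristic classes}

Let $\cP$ be the universal bundle on $\cX=X\times_\Lambda\cB$. We write $\Omega_\cX^\bullet$ for the de Rham complex of $\cX$ over $\C$, and $\Omega^\bullet_\rel$ for its de Rham complex over $\cB$.

The groups $\rH^a(BG,\Omega^b)$ vanish for $a\ne b$, and $\rH^d(BG,\Omega^d)=(\Sym^d\fg^*)^G$ \cite{Bot}. Thus an invariant polynomial $P$ of degree $d$ determines a class
\[
c_P\in\rH^{2d}(\cX,\Omega_\cX^{\ge d}),
\]
whose image in $\rH^d(\cX,\Omega^d_\cX)$ is $P$ evaluated on the Atiyah class of $\cP$. By Lemma~\ref{lem:closed} and the K\"unneth formula, its image $\bar c_P$ in relative forms lies in
\[
\rH^{2d}(\cX,\Omega_\rel^{\ge d})=\rH^d\big(\bH_d\otimes_\Lambda\RG(\cB,\cO)\big).
\]
A cocycle representing $\bar c_P$ is a chain map $\bH_d^\vee[-d]\to\RG(\cB,\cO)$. Taking $P=P_1,\dots,P_r$ and extending multiplicatively defines the map in Theorem~\ref{thm:coh}.

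\begin{lemma}\label{lem:components}
Over the closed fiber, the two components of $\bar c_P$ under \eqref{eq:closed} are, up to sign,
\[
P(\psi,\dots,\psi)\qquad\text{and}\qquad d\cdot P(\at,\psi,\dots,\psi),
\]
where $\at\in\rH^1(C\times\fM,\fa\otimes K)$ is the Atiyah class along $C$.
\end{lemma}

\begin{proof}
The transition functions of $\cP$ have the form $u=(1+\theta\psi)u_0$, where $u_0$ is a transition function on $C\times\fM$. At $\theta=0$, the relative form $\dd u\,u^{-1}$ equals $\dd\theta\,\psi+\dd u_0\,u_0^{-1}$. So the relative Atiyah class restricts to $\psi+\at$. Now expand $P(\psi+\at)$ and use $(\dd z)^2=0$.
\end{proof}

By Nakayama's lemma, Theorem~\ref{thm:coh} follows from the next statement, which we prove in the following two subsections.

\begin{proposition}\label{prop:split}
The K\"unneth components of the classes $P_i(\psi,\dots,\psi)$ and $P_i(\at,\psi,\dots,\psi)$ freely generate $\rH^\bullet(\cB_0,\cO)$.
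\end{proposition}

\subsection{Description in terms of Lie algebra cohomology}

Let $Y$ be either $C$ or $X_0$. The second case is needed only in Section~\ref{sec:torelli}. For a finite set $S\subset C$, put $\bG=\prod_{x\in S}G(\widehat\cO_{Y,x})$. Trivializations over the formal neighborhood of $S$ form a $\bG$-torsor $\widehat{\Bun}\to\Bun_G(Y)$. So each rational representation $W$ of $\bG$ gives a flat sheaf $\cW$ on $\Bun_G(Y)$. For $Y=C$, the following lemma is due to Teleman \cite{Tel}.

\begin{lemma}\label{lem:hecke}
There is a spectral sequence
\[
\rH^a(\bG,W)\otimes\rH^b(\widehat{\Bun},\cO)\Longrightarrow\rH^{a+b}(\Bun_G(Y),\cW).
\]
If $Y=C$, then the pullback $\rH^\bullet(\bG,W)\to\rH^\bullet(\fM,\cW)$ is an isomorphism.
\end{lemma}

\begin{proof}
The descent spectral sequence of the torsor takes the stated form once we know that $\bG$ acts trivially on $H=\rH^b(\widehat{\Bun},\cO)$. Fix $x\in S$ and a coordinate $z$ at $x$. The loop group $G((z))$ acts on $\widehat{\Bun}$ by regluing. Its parahoric subgroups are affine group schemes, so by flat base change they act rationally on $H$.

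Any nonzero representation with this rationality property has a nonzero fixed vector. Indeed, it contains an eigenvector for the Iwahori subgroup. The weight of this vector is dominant for the simple roots and for the negative of the highest root, so it is zero. The vector is then fixed by all minimal parahoric subgroups, and these generate the loop group.

Let $H'\subset H$ be the space of fixed vectors. If $v$ is fixed modulo $H'$, then $u\mapsto uv-v$ is a homomorphism from the perfect group $G(\C((z)))$ to $H'$, so $v\in H'$. Hence $H/H'$ has no nonzero fixed vector, and $H=H'$. If $Y=X_0$, the odd part of the Lie superalgebra of $\bG$ is spanned by its brackets with the even part, so it acts trivially as well.

Now let $Y=C$. Theorem~\ref{thm:fgt} in symmetric degree zero says that $\rH^\bullet(\bG,\C)=\C$. The case $W=\C$ of the spectral sequence then gives $\rH^\bullet(\widehat{\Bun},\cO)=\rH^\bullet(\fM,\cO)=\C$, and the second claim follows.
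\end{proof}

\subsection{Proof of Proposition~\ref{prop:split}}

Let $C^{(n)}$ be the $n$th symmetric power of $C$. We work with sequences of quasi-coherent complexes on the $C^{(n)}$, for $n\ge0$. External product followed by direct image under the finite maps $C^{(a)}\times C^{(b)}\to C^{(a+b)}$ makes their derived category symmetric monoidal.

Two kinds of functors from this category to graded complexes are symmetric monoidal, by the K\"unneth formula. One is $\RG$. The other is local cohomology $\Gamma_S$ along the finite set of divisors supported in a given finite set $S\subset C$. Here we use that a sum of effective divisors is supported in $S$ exactly when each summand is.

Let $\pi_n\colon C^n\to C^{(n)}$ be the quotient map, and let $q$ denote projection along $\fM$. The complexes
\[
\cA_n=\rR q_*\big(\pi_{n*}\cF^{\boxtimes n}\big)^{S_n}
\]
form a commutative algebra $\cA$. By \eqref{eq:sym}, we have $\RG(\cA)=\RG(\cB_0,\cO)$.

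Next we lift our classes to $\cA$. Fix $i$ and $j\in\{0,1\}$, and put $n=d_i-j$. Define
\[
\kappa\in\rH^j\big(C\times\fM,(\fa^*)^{\otimes n}\otimes K^j\big)
\]
to be $P_i$ if $j=0$, and $P_i(\at,-,\dots,-)$ if $j=1$. For the small diagonal $\Delta\colon C\to C^n$, we compose $\kappa$ with the Gysin map of $\Delta$:
\[
\Delta_*\Pi^n(K^{1-j}\otimes N^{-n})[1-d_i]\xrightarrow{\ \kappa\ }\Delta_*(\cF^{\otimes n}\otimes K^{1-n})[1-n]\longrightarrow\cF^{\boxtimes n}.
\]
The source is constant along $\fM$. Applying $\pi_{n*}$, symmetrizing and using adjunction, we get a map
\[
\cV_{i,j}:=(\pi_n\Delta)_*\Pi^n(K^{1-j}\otimes N^{-n})[1-d_i]\longrightarrow\cA_n.
\]
Put $\cV=\bigoplus_{i,j}\cV_{i,j}$, and let $\Phi\colon\Sym\cV\to\cA$ be the induced map of algebras.

Under global or local Serre duality, the Gysin map is transpose to restriction to the diagonal. Hence $\RG(\cV_{i,j})\to\RG(\cA)$ is the map
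\[
\Pi^n\RG(C,K^j\otimes N^n)^*[-d_i]\longrightarrow\RG(\cB_0,\cO)
\]
given by the class $\kappa(\psi,\dots,\psi)$. Proposition~\ref{prop:split} thus says that $\RG(\Phi)$ is an isomorphism. We show that $\Phi$ itself is one.

\begin{lemma}\label{lem:local}
For every finite set $S\subset C$, the map $\Gamma_S(\Phi)$ is an isomorphism.
\end{lemma}

\begin{proof}
Put $W=\bigoplus_{x\in S}(\fg\otimes\widehat N_x)^*$. The residue pairing identifies the local cohomology of $\cF$ along $S\times\fM$ with $\Pi\cW[-1]$. The signs from $\Pi$ and $[-1]$ cancel in symmetric powers, so
\[
\Gamma_S(\cA_n)=\Pi^n\RG(\fM,\Sym^n\cW)[-n]=\Pi^n\RG(\bG,\Sym^nW)[-n].
\]
The second equality is Lemma~\ref{lem:hecke} for $Y=C$. Both are compatible with products.

On the other side, $\Gamma_S(\cV_{i,j})$ is the sum over $x\in S$ of the duals of the completed stalks of $\Pi^n(K^j\otimes N^n)$, placed in degree $d_i$. By local duality, a functional $\ell$ on such a stalk maps to $\ell(\kappa(\psi,\dots,\psi))$, where now $\psi\in\fg\otimes\widehat N_x$ is the polynomial variable. On the formal disc at $x$, the universal bundle is pulled back from $B\bG$. There its Atiyah class is represented by the group cocycle $u\mapsto\dd u\,u^{-1}$, whose derivative is $\gamma\mapsto\dd\gamma$.

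Choose coordinates and trivializations of $N$ at the points of $S$. The images of the $\Gamma_S(\cV_{i,j})$ are then exactly the generators in Theorem~\ref{thm:fgt}, with one set for each $x\in S$. The lemma follows from that theorem and the K\"unneth formula for $\bG$.
\end{proof}

By the lemma, the cone of $\Phi$ has zero local cohomology, and hence zero derived fiber, at every closed point of $C^{(n)}$. Let $y$ be any point of $C^{(n)}$, and let $k'$ be an algebraic closure of its residue field. The construction of $\Phi$ commutes with extension of scalars to $k'$, and $y$ lies under a closed point of $C^{(n)}_{k'}$. Since $k'$ is isomorphic to $\C$ as an abstract field, Lemma~\ref{lem:local} applies over $k'$. So the derived fiber of the cone at $y$ vanishes too.

A quasi-coherent complex on a noetherian scheme with no nonzero derived fiber is zero \cite[\S2]{Nee}. Thus $\Phi$ is an isomorphism. This proves Proposition~\ref{prop:split} and Theorem~\ref{thm:coh}.\qed

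\begin{example}\label{ex:generic}
Let $X$ be a super Riemann surface of genus $g\ge2$ with independent odd moduli. This means that $\Lambda$ has $n=2g-2$ generators and that the Kodaira--Spencer map $(\fm/\fm^2)^*\to\rH^1(C,N^{-1})$ is an isomorphism.

For $d\ge3$, the complex $\bH_d$ is a free module in degree zero, by \eqref{eq:closed}. For $d=2$, it has the form $\Lambda^{g|n}\to\Lambda$. Modulo $\fm^2$, its differential is the Lie derivative along the odd superconformal fields $\phi(z)(\partial_\theta\pm\theta\partial_z)$ used to glue $X$. Such a field sends $f\,\dd z\,\dd\theta$ to a form whose coefficient of $\dd\theta^2$ is $\pm\phi f$. So the differential is given to first order by the Serre pairing of $\rH^1(C,N^{-1})$ with $\rH^0(C,K\otimes N)$.

The odd entries $\xi_1,\dots,\xi_n$ of the differential therefore generate $\fm$, and a change of basis makes the even entries zero. By Theorem~\ref{thm:coh}, $\rH^\bullet(\cB,\cO)$ is a free algebra over $\C$ tensored with the cohomology of
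\[
\Lambda[\eta_1,\dots,\eta_n,u],\qquad u\mapsto\sum_j\xi_j\eta_j.
\]
Here $u$ is even of degree $1$ and the $\eta_j$ are odd of degree $2$, so all are exterior variables. The Hodge star in the $\eta_j$ turns multiplication by $\sum\xi_j\eta_j$ into $\sum\xi_j\,\partial/\partial\eta_j$. The kernel and cokernel of this operator form the cohomology of the supertorus of dimension $1|n$ \cite{KRR,BGJRS}. By hard Lefschetz, each has dimension $\binom{2n+1}{n}$.
\end{example}

\section{Picard group of the moduli stack}

We describe line bundles through their Chern classes. Since $\Lambda$ is a Grassmann algebra, $X$ and $\cB$ are smooth over $\C$. Write $\RG_\dR$ for de Rham cohomology over $\C$, and put $F=\RG(\cB,\Omega_{\cB/\C}^{\ge1})$. There is a triangle
\begin{equation}\label{eq:triangle}
F\longrightarrow\RG_\dR(\cB)\longrightarrow\RG(\cB,\cO),
\end{equation}
with connecting map $\partial$. By the Poincar\'e lemma, $\RG_\dR(\cB)=\RG_\dR(\fM)$.

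\begin{lemma}\label{lem:chern}
There is a diagram with exact rows, commutative up to sign,
\[
\begin{array}{ccccccccc}
0&\to&\rH^1(\cB,\cO)_\ev&\xrightarrow{\exp}&\Pic(\cB)&\to&\Pic(\fM)&\to&\rH^2(\cB,\cO)_\ev\\
&&\|&&\downarrow{\scriptstyle c_1}&&\downarrow{\scriptstyle c_1}&&\|\\
0&\to&\rH^1(\cB,\cO)_\ev&\xrightarrow{\ \partial\ }&\rH^2(F)_\ev&\to&\rH^2_\dR(\fM)&\to&\rH^2(\cB,\cO)_\ev,
\end{array}
\]
whose lower row comes from \eqref{eq:triangle}. In particular, every class in $\rH^2(F)_\ev$ lying over $c_1(\cL)$ is the Chern class of a unique line bundle of level one.
\end{lemma}

\begin{proof}
On a smooth superscheme, let $\cJ$ be the ideal of the bosonic reduction. The kernel of restriction on even units is $1+\cJ_\ev$, which the logarithm identifies with $\cJ_\ev$. By the Poincar\'e lemma, $\dd$ identifies $\cJ_\ev$ with the kernel of restriction on $\Omega^{\ge1}_\ev[1]$, up to quasi-isomorphism. So $\dd\log$ induces a quasi-isomorphism between these two kernels.

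We compare the two long exact sequences on the \v Cech nerve. Since $\RG(\fM,\cO)=\C$, we have $\rH^i(\cJ)=\rH^i(\cB,\cO)$ and $\rH^i(\fM,\Omega^{\ge1})=\rH^i_\dR(\fM)$ for $i\ge1$. The rows begin with zero because units on $\fM$ are constant and $\rH^1_\dR(\fM)=0$.
\end{proof}

We also need integration along $X$. Let $\cI$ be the kernel of $\Omega_\cX^\bullet\to\Omega^\bullet_\rel$. Products of forms give a map from the triangle \eqref{eq:triangle}, tensored over $\C$ with $\RG_\dR(X)$, to the triangle
\begin{equation}\label{eq:triangle2}
\RG(\cX,\cI)\longrightarrow\RG(\cX,\Omega^\bullet_\cX)\longrightarrow\RG(\cX,\Omega^\bullet_\rel).
\end{equation}
This map is a quasi-isomorphism. For the middle term, this follows from the Poincar\'e lemma and the ordinary K\"unneth formula. For the right term, it follows by base change from the quasi-isomorphism $\RG_\dR(X)\otimes\Lambda\to\RG(X,\Omega^\bullet_{X/\Lambda})$, which can be checked modulo $\fm$. Projecting to $\rH^2_\dR(X)=\C$ gives a map $\int$ of degree $-2$ from the long exact sequence of \eqref{eq:triangle2} to that of \eqref{eq:triangle}. By our scaling of $Q$, we have $\int c_Q=c_1(\cL)$ in $\rH^2_\dR(\fM)$.

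\begin{proof}[Proof of Theorem~\ref{thm:pic}]
The algebra $\Lambda$ is self-injective, so $\rH^{-a}(\bH_2^\vee)=\Hom_\Lambda(\rH^a(X,\cZ^2),\Lambda)$. By Theorem~\ref{thm:coh}, $\bH_2^\vee[-2]$ is a direct summand of $\RG(\cB,\cO)$, and it accounts for all of $\rH^1$. Thus
\[
\rH^1(\cB,\cO)=\Hom_\Lambda(\rH^1(X,\cZ^2),\Lambda),\qquad\Hom_\Lambda(\rH^0(X,\cZ^2),\Lambda)\subset\rH^2(\cB,\cO).
\]
By Lemma~\ref{lem:chern}, the image of $\cL$ in $\rH^2(\cB,\cO)$ is $\pm\int\bar c_Q$. By the construction of the map in Theorem~\ref{thm:coh}, this is the image of the functional $\pm\int_X$ under the displayed inclusion. The upper row of Lemma~\ref{lem:chern} now gives the theorem.
\end{proof}

\section{The Verlinde formula}

In this section $X$ is a super Riemann surface.

\subsection{The theta bundle}

Consider the subcomplex
\[
\cN=\big[\cD^\perp\to\Omega^2_\rel\to\Omega^3_\rel\to\cdots\big]\subset\Omega^\bullet_\rel.
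\]
It is acyclic by Lemmas~\ref{lem:closed} and \ref{lem:contact}. So its preimage $\widetilde\cN$ in $\Omega^\bullet_\cX$ contains $\cI$ as a quasi-isomorphic subcomplex. The preimage also contains $\Omega_\cX^{\ge2}$. We obtain canonical maps
\[
\rH^4(\cX,\Omega_\cX^{\ge2})\longrightarrow\rH^4(\cX,\widetilde\cN)\cong\rH^4(\cX,\cI)\xrightarrow{\ \int\ }\rH^2(F).
\]
The image of $c_Q$ lies over $c_1(\cL)$. We define the \defi{theta bundle} $\Theta$ to be the line bundle with this Chern class, given by Lemma~\ref{lem:chern}. The construction commutes with restriction to the closed fiber. Put
\[
\sigma=\int_CQ(\psi,\psi)\in\rH^1(\cB_0,\cO),
\]
where the integral is the trace on $\rH^1(C,N^2)=\rH^1(C,K)$.

\begin{proposition}\label{prop:theta}
The restriction of $\Theta$ to $\cB_0$ is $\rho^*\cL\otimes\exp(\pm\sigma)$.
\end{proposition}

\begin{proof}
We may take $\Lambda=\C$. Write $D$ for the total differential on \v Cech--de Rham cochains. Let $c$ be a cocycle in $\Omega_\cX^{\ge2}$ representing $c_Q$. Its relative part is $Db$ for a cochain $b$ in $\cN$. If $\tilde b$ is a lift of $b$ to $\Omega^\bullet_\cX$, then
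\[
c_1(\Theta)=\int[c-D\tilde b].
\]

The map $\int$ factors through pullback to $C\times\cB_0$. There are no relative $2$-forms on $C\times\cB_0$. So the pullback of $c$ has zero relative part, and the pullback $b|_C$ is a cocycle. The bundle on $C\times\cB_0$ comes from $C\times\fM$, so $c$ contributes $c_1(\rho^*\cL)$. Hence
\[
c_1(\Theta)=c_1(\rho^*\cL)\pm\partial\int[b|_C].
\]

To find $b|_C$, write the relative part of $c$ as $\beta+De$, where $\beta$ is a $2$-cocycle of closed $2$-forms and $e$ is a cochain in $\Omega_\rel^{\ge2}$. This is possible by Lemma~\ref{lem:closed}. We can then take $b=\pm s(\beta)+e$. By Lemmas~\ref{lem:contact} and \ref{lem:components}, $b|_C$ represents $\pm Q(\psi,\psi)$. So $\int[b|_C]=\pm\sigma$, and Lemma~\ref{lem:chern} finishes the proof.
\end{proof}

\subsection{Cohomology of the theta bundle}

Twisting by $\sigma$ replaces the unbounded complex \eqref{eq:sym} by a single line bundle.

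\begin{proposition}\label{prop:pfaffian}
For $t\in\C^\times$, we have $\rR\rho_*\exp(t\sigma)\cong\Pi^\epsilon\cL^{-h}$, where $\epsilon=\dim G\cdot\dim\rH^0(C,N)$.
\end{proposition}

\begin{proof}
On a chart \eqref{eq:linear}, the direct image is computed by a Chevalley--Eilenberg complex of finite rank vector bundles in nonnegative degrees. This complex commutes with base change, so we first compute its fiber at a bundle $E$.

There we may take $A=\rH^0(C,\fa_E\otimes N)$ and $B=\rH^1(C,\fa_E\otimes N)$, with the zero map between them. The class $\psi$ restricts to the sum of its two tautological K\"unneth components. Hence $\sigma$ restricts to the element of $A^*\otimes B^*$ which is $\pm2$ times the Serre pairing defined by $Q$. This pairing is perfect. In suitable bases $a_1,\dots,a_m$ of $A^*$ and $b_1,\dots,b_m$ of $B^*$, the fiber is therefore
\[
\C[a_1,\dots,a_m]\otimes\bigwedge(b_1,\dots,b_m),\qquad\text{with differential }t\sum_ia_ib_i.
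\]
This is the Koszul complex of a regular sequence. Its cohomology is the line $\bigwedge^mB^*$, in degree zero and with parity $m$. It follows that the direct image is a line bundle $\cS$ in degree zero. Its parity is constant, and the trivial bundle $E$ shows that it is $\epsilon$.

It remains to find the level of $\cS$. Let $T\subset G$ be a maximal torus, and let $E$ be induced from a $T$-bundle of degree $\mu\ne0$. Then $T$ acts on $E$ by automorphisms. The line bundle $\exp(t\sigma)$ is trivial on the bosonic reduction, so $\cS_E\cong\det B^*$ as representations of $T$. Since $A\cong B^*$, we get
\[
\cS_E^2\cong\det A\otimes\det B^*=\det\RG(C,\fa_E\otimes N)\cong\cL_E^{-2h}.
\]
By Riemann--Roch, the weight of this line is $\sum_\beta\beta(\mu)\beta$, summed over the roots of $G$, and this is nonzero. Since $\Pic(\fM)=\Z\cL$, the level of $\cS$ is $-h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:verlinde}]
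For $k\ne0$, Propositions~\ref{prop:theta} and \ref{prop:pfaffian} and the projection formula give
\[
\RG(\cB_0,\Theta^k)\cong\Pi^\epsilon\RG(\fM,\cL^{k-h}).
\]
By Theorem~\ref{thm:classical}(4), this vanishes if $k<h$. If $k\ge h$, it is a space of dimension $v_g(k-h)$ and parity $\epsilon$ in degree zero. The theorem follows from Nakayama's lemma, applied to the complex of free $\Lambda$-modules $\RG(\cB,\Theta^k)$.
\end{proof}

\section{Recovering the supercurve}\label{sec:torelli}

Let $\cT$ be the tangent sheaf of $X_0$, and let $q\colon X_0\times\cB_0\to X_0$ be the projection. We write $\ad\cP$ for the adjoint bundle on $X_0\times\cB_0$.

\begin{lemma}\label{lem:adjoint}
We have $q_*\ad\cP=0$, and the Atiyah class along $X_0$ induces an isomorphism $\cT\to\rR^1q_*\ad\cP$.
\end{lemma}

\begin{proof}
We must show that the cone of $\cT[-1]\to\rR q_*\ad\cP$ has no cohomology in degrees at most one. Filtering by the ideal $\Pi N$, it suffices to prove this for the restriction of the cone to $C$. We claim that every derived fiber of this restriction has no cohomology in degrees at most one. Granting this, its cohomology sheaves in those degrees are torsion, by the generic fiber, and torsion-free, by the closed fibers. So they vanish.

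After extending scalars as in Section~\ref{sec:coh}, we need only prove the claim at a closed point $x$. Apply Lemma~\ref{lem:hecke} with $Y=X_0$ and $S=\{x\}$. The case $W=\C$ and Theorem~\ref{thm:coh} give $\rH^0(\widehat{\Bun},\cO)=\C$. For $W=\fg$ there are no invariants. Hence $\rH^0(\cB_0,\ad\cP|_x)=0$ and
\[
\rH^1(\cB_0,\ad\cP|_x)=\rH^1(\bG,\fg)=\Hom_G(\fg\otimes\fm_x/\fm_x^2,\fg)=\cT|_x,
\]
where $\fm_x$ is the maximal ideal of $x$ in $X_0$. Here we used that $\fg\otimes\fm_x/\fm_x^2$ is the abelianization of $\fg\otimes\fm_x$. A tangent vector $v$ corresponds to the cocycle $\gamma\mapsto v(\gamma)$, which is the contraction of $v$ with the Atiyah class. This proves the claim.
\end{proof}

By the Leray spectral sequence, the Atiyah class therefore induces maps
\begin{equation}\label{eq:ks}
\rH^0(X_0,\cT)\cong\rH^1(X_0\times\cB_0,\ad\cP),\qquad\rH^1(X_0,\cT)\hookrightarrow\rH^2(X_0\times\cB_0,\ad\cP).
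\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
The given isomorphism is classified by a bundle $\cP'$ on $X'\times_\Lambda\cB$ which agrees with $\cP$ modulo $\fm$. We need an isomorphism $f\colon X\to X'$ with $(f\times1)^*\cP'\cong\cP$. Suppose that both isomorphisms have been constructed modulo $\fm^j$ for some $j\ge1$, and put $I=\fm^j/\fm^{j+1}$.

The obstruction to lifting $f$ is a class $o\in\rH^1(X_0,\cT)\otimes I$. Let $\mathrm{At}$ be the relative Atiyah algebra of $\cP$, an extension of $q^*\cT$ by $\ad\cP$. The obstruction to lifting the two isomorphisms together over $\cB$ lies in $\rH^1(X_0\times\cB_0,\mathrm{At})\otimes I$, and it maps to $q^*o$. So the Atiyah class annihilates $o$, and $o=0$ by the injection in \eqref{eq:ks}.

Choose a lift of $f$. The obstruction to lifting the isomorphism of bundles now lies in $\rH^1(X_0\times\cB_0,\ad\cP)\otimes I$. Changing the lift of $f$ by an even element of $\rH^0(X_0,\cT)\otimes I$ changes this obstruction by the image of that element under the isomorphism in \eqref{eq:ks}. So we can make the obstruction vanish. Since $\fm$ is nilpotent, induction on $j$ completes the proof.
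\end{proof}

\end{document}
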